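\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\dcdf}{\mathsf{dcdf}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Pseudorandom Generators for Spherical Caps\\ without Orthogonal Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kothari and Meka gave an explicit pseudorandom generator (PRG) for spherical caps in $n$ dimensions with error $\eps$ and seed-length $O(\log n+\log(1/\eps)\log\log(1/\eps))$. Their proof depends on randomness-optimal approximate orthogonal designs, a correct construction of which was supplied later by O'Donnell, Servedio and Paredes. We give a short proof of the same theorem that needs no designs and no spectral gaps on Lie groups.

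To reduce the dimension, we read a small-bias string as a tall matrix of discretized Gaussians and apply Gram--Schmidt to its columns. The analysis composes two power series. Apart from textbook facts, we use only the standard construction of small-bias spaces and Gaussian hypercontractivity in degree two.
\end{abstract}

\section{Introduction}

A halfspace is a function $f(x)=\sign(\ip{w}{x}-c)$ on $\R^n$, and its restriction to the unit sphere $\S^{n-1}$ is called a spherical cap. Caps arise whenever an algorithm draws a random direction and compares an inner product with a threshold. This paper concerns the number of random bits needed to imitate such a direction.

\begin{definition}[PRG for halfspaces]
Let $\nu$ be a distribution on $\R^n$. A map $\cG:\zo^r\to\R^n$ is a PRG for halfspaces under $\nu$, with error $\eps$ and seed-length $r$, if every halfspace $f$ satisfies
\[
\Big|\E_{x\sim\nu}[f(x)]-\E_{z\sim\zo^r}[f(\cG(z))]\Big|\le\eps .
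\]
We call it explicit if its output can be computed to $p$ bits of precision in time $\poly(n,\log(1/\eps),p)$.
\end{definition}

Non-explicitly, seed-length $O(\log(n/\eps))$ is possible. Karnin, Rabani and Shpilka \cite{KRS12} achieved $O(\log n+\log^2(1/\eps))$ explicitly on the sphere, and Kane \cite{Kan14} achieved $O(\log n+\log^{3/2}(1/\eps))$ for the Gaussian distribution. The best bound we know of is the following theorem of Kothari and Meka \cite{KM15}.

\begin{theorem}[Main Theorem]\label{thm:main}
For all $n$ and $\eps$ there is an explicit PRG $\cG:\zo^r\to\S^{n-1}$ for halfspaces under the uniform distribution on $\S^{n-1}$, with error $\eps$ and
\[
r=O\big(\log n+\log(1/\eps)\cdot\log\log(1/\eps)\big).
\]
\end{theorem}

The proof in \cite{KM15} requires approximate designs for the orthogonal group with optimal seed-length, and derives them from the spectral gap theorem of Bourgain and Gamburd \cite{BG12}. O'Donnell, Servedio and Paredes \cite{OSP23} pointed out that this derivation wrongly takes the gap to be independent of the dimension. They constructed the required designs by proving a spectral gap for random quantum circuits and amplifying it by derandomized squaring. To our knowledge, these two papers together form the only existing proof of Theorem~\ref{thm:main}. We give a self-contained and elementary one.

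\subsection{Outline of the construction}

We keep the recursion of \cite{KM15}. A uniform point of $\S^{n-1}$ can be drawn by choosing a random subspace and then a uniform unit vector inside it. The following notion, which is theirs up to transposition, derandomizes the first choice.

\begin{definition}[Pseudorandom projections]
A random matrix $Q\in\R^{n\times m}$ with orthonormal columns is an $\eps$-pseudorandom projection ($\eps$-PRP) if the following holds. For $\theta\sim\S^{m-1}$ independent of $Q$, the probability that $Q\theta$ lies in any given cap is within $\eps$ of the measure of that cap.
\end{definition}

We construct PRPs with $m=\lfloor n^{1/3}\rfloor$ from $O(\log(n/\eps))$ bits. After at most $\log\log n$ such steps the dimension is $\poly(\log(1/\eps))$, and there a classical seed-recycling generator is cheap enough.

\subsection{Pseudorandom projections and Gaussian moments}

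The columns of a Gaussian matrix span a uniformly random subspace. Our main lemma shows that a matrix $Z$ whose entries merely have the right low-order moments also spans a good subspace.

The reason is that, for a fixed cap with normal $w$, the subspace matters only through the squared length of the projection of $w$ onto it, which is
\[
w^\T Z(Z^\T Z)^{-1}Z^\T w .
\]
When $Z$ is tall, $Z^\T Z/n$ is polynomially close to the identity, so this quantity has a rapidly converging expansion in the entries of $Z$. Projecting $\theta$ to two coordinates shows that the only functions of it that we must fool are, after rescaling, $y\mapsto(1-s/y)_+^{m/2-1}$. These are either negligible near $y=1$, or analytic and bounded by $1$ on a fixed disc around that point. Composing the two expansions and truncating at order $k$ gives error $n^{-\Omega(k)}$. Hence $k=O(1+\log(1/\eps)/\log n)$ suffices.

\subsection{Small-bias spaces}

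It remains to sample such a $Z$. The entries need $\log(1/\eps)$ bits of precision, so making them $k$-wise independent would cost $k\log(1/\eps)$ bits, which is too many. However, the discretized Gaussian quantile function is essentially monotone, and therefore has small Fourier $\ell_1$ norm. So we can simply apply it to the blocks of one small-bias string.

\subsection{Other related work}

Iterated dimension reduction goes back to \cite{KMN11,CRSW13}. From \cite{KM15} we take the notion of a PRP, the recursion, the idea that the random direction $\theta$ smooths the test enough for moment matching, and the reduction to the Gaussian case. We use none of its lemmas as a black box.

Kane \cite{Kan14,Kan15} fools Gaussian threshold functions by bounding a smoothed test between Taylor polynomials, and Section~\ref{sec:moments} follows that pattern. The use of small bias to simulate non-uniform marginals is due to Even, Goldreich, Luby, Nisan and Veli\v{c}kovi\'c \cite{EGLNV98}. Brakerski and Shmueli \cite{BS20} normalize a single vector of discretized Gaussians to obtain quantum state designs. Section~\ref{sec:small} is the generator of Impagliazzo, Nisan and Wigderson \cite{INW94}, which was applied to halfspaces by Meka and Zuckerman \cite{MZ13}. We analyze it by Fourier inversion, as in Gopalan, Kane and Meka \cite{GKM18}. That paper fools halfspaces under many distributions, including ours, with the longer seed $O(\log(n/\eps)(\log\log(n/\eps))^2)$.

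What we believe to be new is the construction of PRPs by orthonormalization and its analysis.

\section{Preliminaries}

We use the following conventions.
\begin{enumerate}
\item Logarithms are to base $2$. Without loss of generality, $\eps$ is smaller than a suitable absolute constant.
\item $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_F$ the Frobenius norm. For a real random variable, $\|W\|_{L^p}=(\E|W|^p)^{1/p}$.
\item For a polynomial $P$, $\|P\|_1$ is the sum of the absolute values of its coefficients. For a function $f$ on $\zo^N$, $\|\hat f\|_1$ is the same sum for its Fourier expansion in the parities $\chi_S$. Both norms are submultiplicative.
\item $G$ denotes an $n\times m$ matrix with independent $\cN(0,1)$ entries.
\end{enumerate}

\begin{definition}[CDF distance]
Let $\dcdf(W,W')=\sup_t|\Pr[W\le t]-\Pr[W'\le t]|$. A random vector $X\in\R^n$ \emph{$\eps$-fools caps} if $\dcdf(\ip wX,\ip w\theta)\le\eps$ for all $w\in\R^n$, where $\theta\sim\S^{n-1}$.
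\end{definition}

It is enough to check unit vectors $w$. Such an $X$ has error at most $2\eps$ against $\pm1$-valued halfspaces. Two properties follow directly from the definition.
\begin{itemize}
\item[(D1)] If $U$ is independent of $W$ and $W'$, and $f(\cdot,U)$ is monotone for each value of $U$, then $\dcdf(f(W,U),f(W',U))\le\dcdf(W,W')$.
\item[(D2)] If $W^*$ has density at most $D$ and $\Pr[|W-W'|>\gamma]\le\gamma'$, then $\dcdf(W',W^*)\le\dcdf(W,W^*)+D\gamma+\gamma'$.
\end{itemize}

\subsection{Spheres and Gaussians}

For $Z\in\R^{n\times m}$, let $Q(Z)$ be the result of applying Gram--Schmidt to its columns. If the columns are dependent, let $Q(Z)$ consist of the first $m$ standard basis vectors. By rotation invariance, $Q(G)\theta$ is uniform on $\S^{n-1}$ when $\theta\sim\S^{m-1}$ is independent of $G$.

The first $j<m$ coordinates of $\theta$ have density proportional to $(1-\|x\|^2)^{(m-j)/2-1}$ on the unit ball. The cases $j=1,2$ give the following standard fact.

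\begin{fact}\label{fact:sphere}
Let $m\ge3$ and $\theta\sim\S^{m-1}$. Then $\theta_1$ has density at most $\sqrt m$. Moreover $\theta_1=\sqrt B\cos\phi$, where $\phi$ is a uniform angle independent of $B=\theta_1^2+\theta_2^2$, and $\Pr[B>r]=(1-r)^{m/2-1}$ for $0\le r\le1$.
\end{fact}

\begin{fact}[Hypercontractivity \cite{Nel73}]\label{fact:hyper}
If $f$ is a polynomial of degree at most two in independent standard Gaussians and $p\ge2$, then $\|f\|_{L^p}\le(p-1)\|f\|_{L^2}$.
\end{fact}

\subsection{Small bias and discretized Gaussians}

A random string $x\in\zo^N$ is \emph{$\delta$-biased} if $|\E\chi_S(x)|\le\delta$ for all $S\ne\emptyset$. In that case $\E f(x)$ is within $\delta\|\hat f\|_1$ of the uniform average of $f$, for every $f$.

\begin{fact}[\cite{NN93,AGHP92}]\label{fact:bias}
A $\delta$-biased string of length $N$ can be generated from $O(\log(N/\delta))$ uniform bits in time $\poly(N,\log(1/\delta))$.
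\end{fact}

Rounding the Gaussian quantile function gives the next lemma. The routine verification is in Appendix~\ref{app}.

\begin{lemma}\label{lem:psi}
For all sufficiently large $b$ there is a function $\psi:\zo^b\to2^{-b}\Z\setminus\{0\}$, computable in time $\poly(b)$, such that:
\begin{enumerate}
\item $|\psi|\le b$ and $\|\hat\psi\|_1\le b^3$;
\item a uniform $x\in\zo^b$ can be coupled with $g\sim\cN(0,1)$ so that $\|\psi(x)-g\|_{L^2}\le2^{-b/5}$.
\end{enumerate}
\end{lemma}

\section{PRGs for spherical caps from pseudorandom projections}

We first deduce Theorem~\ref{thm:main} from two components, which are proved in the remaining sections. Write $\ell=\lceil\log(1/\eps)\rceil$.

\begin{theorem}[See Section~\ref{sec:prp}]\label{thm:prp}
For $n\ge\ell^{12}$ and $m=\lfloor n^{1/3}\rfloor$, there is an explicit $(\eps/n)$-PRP $Q\in\R^{n\times m}$ with seed-length $O(\log(n/\eps))$.
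\end{theorem}

\begin{lemma}[See Section~\ref{sec:small}]\label{lem:small}
For $n\ge3$, there is an explicit random vector in $\S^{n-1}$ that $\eps$-fools caps and has seed-length $O(\log n\cdot\log(n/\eps))$.
\end{lemma}

For $n=1$ the generator outputs a random sign, and for $n=2$ it outputs one of $2^\ell$ equally spaced points on the circle. Now let $n\ge3$. Put $n_0=n$ and $n_{i+1}=\lfloor n_i^{1/3}\rfloor$, stopping at the first index $t$ with $n_t<\ell^{12}$. Then $n_t\ge3$. The generator is as follows.
\begin{itemize}
\item Independently draw $Q_i\in\R^{n_i\times n_{i+1}}$ from Theorem~\ref{thm:prp} for each $i<t$, and $X_t\in\S^{n_t-1}$ from Lemma~\ref{lem:small}.
\item Output the unit vector $X_0=Q_0Q_1\cdots Q_{t-1}X_t$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_i=Q_iX_{i+1}$ for $i<t$, and suppose that $X_{i+1}$ fools caps with error $\eps'$. Conditioned on $Q_i$, the variable $\ip w{X_i}=\ip{Q_i^\T w}{X_{i+1}}$ is within CDF distance $\eps'$ of $\ip{Q_i^\T w}{\theta}=\ip w{Q_i\theta}$, where $\theta\sim\S^{n_{i+1}-1}$. Averaging over $Q_i$ shows that $X_i$ fools caps with error $\eps'+\eps/n_i$. So $X_0$ fools caps with error $\eps+\sum_{i<t}\eps/n_i\le2\eps$. Running the construction with $\eps/4$ gives the required error.

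The numbers $\log n_i$ decrease geometrically and $t\le\log\log n$. The seed-length is therefore
\[
\sum_{i<t}O(\log n_i+\ell)+O(\ell\log\ell)=O(\log n+\ell\log\log n+\ell\log\ell).
\]
Finally, $\ell\log\log n=\ell\log\ell+\ell\log\frac{\log n}{\ell}\le\ell\log\ell+\log n$.
\end{proof}

If rational outputs are preferred, then for $n\ge 3$ one can round $X_0$ to within Euclidean distance $\eps/\sqrt n$. By (D2) and Fact~\ref{fact:sphere}, this adds at most $\eps$ to the CDF distance.

\subsection{PRGs under the Gaussian distribution}

\begin{corollary}
The same seed-length suffices for halfspaces under $\cN(0,1)^n$.
\end{corollary}

\begin{proof}
A Gaussian vector is a product $\rho\theta$ of an independent length and uniform direction. Choosing uniformly among $O(1/\eps)$ numerically computed quantiles of $\rho$ gives a variable $\rho'$ with $\dcdf(\rho',\rho)\le\eps$. Output $\rho'X_0$. By (D1), replacing $\rho'$ by $\rho$ and then $X_0$ by $\theta$ moves $\rho'\ip w{X_0}$ by $O(\eps)$ in CDF distance.
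\end{proof}

\section{From Gaussian moments to CDF distance}\label{sec:moments}

\begin{definition}[Moment matching]
A random matrix $Z\in\R^{n\times m}$ is \emph{$(d,\eta)$-moment matching} if $|\E P(Z)-\E P(G)|\le\eta\|P\|_1$ for every polynomial $P$ of degree at most $d$ in its entries.
\end{definition}

Throughout this section $k\ge2$ is even, $m\ge(96k)^4$ and $n\ge m^3$. The heart of the paper is the following statement.

\begin{lemma}\label{lem:main}
There is an absolute constant $C\ge1$ such that, if $Z\in\R^{n\times m}$ is $(4k,\eta)$-moment matching, then $Q(Z)$ is a PRP with error $14m^{-k/4}+n^{Ck}\eta$.
\end{lemma}

Fix a unit vector $w\in\R^n$. For $s\ge0$ define
\[
y(Z)=\frac nm\,\|Q(Z)^\T w\|^2,
\qquad
h_s(y)=\begin{cases}(1-s/y)^{m/2-1}&\text{if }y>s,\\ 0&\text{otherwise.}\end{cases}
\]
Lemma~\ref{lem:main} follows from a pointwise approximation.

\begin{lemma}\label{lem:sandwich}
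For every $s\ge0$ there are polynomials $P,R$ of degree at most $4k$, with $\|P\|_1,\|R\|_1\le n^{O(k)}$, such that
\[
|h_s(y(Z))-P(Z)|\le R(Z)\quad\text{for all }Z\in\R^{n\times m},
\qquad\text{and}\qquad \E R(G)\le7m^{-k/4}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Fact~\ref{fact:sphere}, $\ip w{Q(Z)\theta}$ is distributed as $\sqrt{(m/n)\,y(Z)B}\cdot\cos\phi$, with $Z,B,\phi$ independent, and $\Pr[y(Z)B>s]=\E h_s(y(Z))$. The same holds for $G$, and $Q(G)\theta$ is uniform on $\S^{n-1}$. By (D1), it therefore suffices to bound, for each $s\ge0$,
\begin{align*}
|\E h_s(y(Z))-\E h_s(y(G))|
&\le|\E P(Z)-\E P(G)|+\E R(Z)+\E R(G)\\
&\le2\,\E R(G)+\eta(\|P\|_1+\|R\|_1)\\
&\le14m^{-k/4}+n^{Ck}\eta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Put
\[
u=\frac{Z^\T w}{\sqrt m},\qquad a=\|u\|^2-1,\qquad A=I-\frac{Z^\T Z}{n},\qquad \Delta=\sqrt{a^2+\|A\|_F^2},
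\]
and let $\Lambda=2\Delta+\Delta^2$. We take
\[
R=3\cdot24^k(\Delta^k+\Delta^{2k})+(3/4)^{m-2}.
\]
This is a polynomial of degree $4k$ because $k$ is even. Since $\Lambda\le3\max(\Delta,\Delta^2)$, we have $R\ge3(8\Lambda)^k+(3/4)^{m-2}$.

\medskip\noindent\textbf{The mean of $R$.}
For $Z=G$ we have $\E a^2=2/m$ and $\E\|A\|_F^2=(m^2+m)/n\le2/m$. Both $a$ and the entries of $A$ are quadratic polynomials. The triangle inequality for $\|\Delta^2\|_{L^k}$ and Fact~\ref{fact:hyper} give
\[
\|\Delta\|_{L^{2k}}^2\le\|a\|_{L^{2k}}^2+\sum_{i,j}\|A_{ij}\|_{L^{2k}}^2\le(2k)^2\cdot\frac4m\le\Big(\frac{m^{-1/4}}{24}\Big)^2 .
\]
Hence $\E R(G)\le6m^{-k/4}+(3/4)^{m-2}\le7m^{-k/4}$, where the last step uses $k\le m^{1/4}/96$.

\medskip\noindent\textbf{Expanding $y$.}
Define $q_1=a+u^\T Au$, and $q_j=u^\T A^ju$ for $j\ge2$. Then $q_j$ is a polynomial of degree at most $4j$. We have $\|u\|^2\le1+\Delta$, and $|a|$ and the operator norm of $A$ are at most $\Delta$. So
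\[
|q_j|\le\Lambda^j\qquad\text{for all $Z$ and all }j\ge1 .
\]
If $\Lambda\le1/8$, then $Z^\T Z=n(I-A)$ is invertible and $Q(Z)Q(Z)^\T=Z(Z^\T Z)^{-1}Z^\T$. In that case
\begin{equation}\label{eq:y}
y(Z)=u^\T(I-A)^{-1}u=1+\sum_{j\ge1}q_j,\qquad\sum_{j\ge1}|q_j|\le\frac17 .
\end{equation}

\medskip\noindent\textbf{The case $s>1/2$.}
Take $P=0$. If $\Lambda>1/8$, then $0\le h_s\le1\le R$. Otherwise $y\le8/7$ by \eqref{eq:y}, so $0\le h_s(y)\le(9/16)^{m/2-1}=(3/4)^{m-2}\le R$.

\medskip\noindent\textbf{The case $s\le1/2$.}
On the complex disc $|z-1|<1/2$ we have $\operatorname{Re}z>s$, and hence $|s/z|<1$ and $|z-s|\le|z|$. So $(1-s/z)^{m/2-1}$ is holomorphic on this disc and has modulus at most $1$. By Cauchy's estimate,
\[
h_s(1+x)=\sum_{i\ge0}\alpha_ix^i\quad\text{for }-\tfrac12<x<\tfrac12,\qquad\text{with }|\alpha_i|\le2^i .
\]
Substitute $x=\sum_jq_j$ and group the terms by the sum of their indices. That is, set
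\[
c_0=\alpha_0,\qquad
c_j=\sum_{i=1}^j\alpha_i\sum_{\substack{j_1+\dots+j_i=j\\ j_1,\dots,j_i\ge1}}q_{j_1}\cdots q_{j_i},
\qquad P=\sum_{j<k}c_j .
\]
Each $c_j$ has degree at most $4j$. An integer $j\ge1$ has $2^{j-1}$ compositions, so $|c_j|\le(4\Lambda)^j$ for all $Z$ and all $j\ge 0$.

If $\Lambda\le1/8$, then \eqref{eq:y} shows that the substitution converges absolutely, and
\[
|h_s(y)-P|\le\sum_{j\ge k}(4\Lambda)^j\le2(4\Lambda)^k\le R .
\]
If $\Lambda>1/8$, then
\[
|h_s(y)-P|\le1+\sum_{j<k}2^{-j}(8\Lambda)^j\le3(8\Lambda)^k\le R .
\]

\medskip\noindent\textbf{Coefficient norms.}
The entries of $u$ and of $A$ have $\|\cdot\|_1$ at most $\sqrt n$ and $2$, respectively. Submultiplicativity gives $\|q_j\|_1,\|c_j\|_1\le n^{O(j)}$ and $\|\Delta^2\|_1\le n^{O(1)}$. Therefore $\|P\|_1,\|R\|_1\le n^{O(k)}$.
\end{proof}

\section{PRPs from small-bias spaces}\label{sec:prp}

Take a $2^{-b}$-biased string of length $nmb$ and cut it into $nm$ blocks of $b$ bits. Apply the function $\psi$ of Lemma~\ref{lem:psi} to each block, and arrange the values into a matrix $Z\in\R^{n\times m}$. Our PRP is $Q(Z)$.

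\begin{lemma}\label{lem:match}
For $1\le d\le b$, the matrix $Z$ is $(d,\,2b^{3d}2^{-b/5})$-moment matching.
\end{lemma}

\begin{proof}
It suffices to consider a product of at most $d$ entries, repetitions allowed. As a function of the underlying bits, it has Fourier $\ell_1$ norm at most $b^{3d}$. So making the bits uniform changes its mean by at most $b^{3d}2^{-b}$.

The entries are now independent. Couple each with the corresponding entry of $G$ as in Lemma~\ref{lem:psi}, and replace the factors by Gaussians one at a time. Every factor, discrete or Gaussian, has $L^{2d}$ norm at most $b$. By H\"older's inequality, each replacement changes the mean by at most $b^{d-1}2^{-b/5}$. There are at most $d\le b$ replacements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prp}]
Since $n\ge\ell^{12}$ and $\eps$ is small, $n$ exceeds any absolute constant we need. Let $k$ be the least positive even integer with $15m^{-k/4}\le\eps/n$. Let $b=\lceil5(C+14)\,k\log n\rceil$, where $C$ is the constant of Lemma~\ref{lem:main}. Then
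\[
k\log n=O(\log(n/\eps))=O(n^{1/12}),
\]
so $96k\le m^{1/4}$ and $4k\le b\le n$.

By Lemma~\ref{lem:match}, $Z$ is $(4k,\eta)$-moment matching with $\eta\le2n^{12k}n^{-(C+14)k}$. Thus $n^{Ck}\eta\le2n^{-2k}\le m^{-k/4}$. By Lemma~\ref{lem:main}, $Q(Z)$ is a PRP with error $15m^{-k/4}\le\eps/n$.

By Fact~\ref{fact:bias}, the seed-length is $O(b+\log(nmb))=O(\log(n/\eps))$. The construction is explicit because Gram--Schmidt on a rational matrix runs in polynomial time, exactly except for the square roots in the final normalization.
\end{proof}

\section{Constructing PRGs in small dimension}\label{sec:small}

We finish by proving Lemma~\ref{lem:small}. Let $b=\lceil20\log(n/\eps)\rceil$ and $\delta=2^{-7b}$. Define maps $H_i:\zo^{r_i}\to(\zo^b)^{2^i}$ by $r_0=b$, $H_0(s)=s$ and
\[
H_{i+1}(s,z)=\big(H_i(s),\,H_i(s\oplus\beta_i(z))\big),
\]
where $\beta_i$ is the $\delta$-biased generator of Fact~\ref{fact:bias} with $r_i$ output bits. As long as $r_i\le2^b$, each level adds $O(b)$ bits. By induction $r_i=O((i+1)b)$ for all $i\le b$.

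Let $x_1,\dots,x_n$ be the first $n$ blocks output by $H_{\lceil\log n\rceil}$. The generator outputs
\[
X=\xi/\|\xi\|,\qquad\text{where }\xi=(\psi(x_1),\dots,\psi(x_n)).
\]
Its seed-length is $O(b\log n)$, as required.

\begin{lemma}\label{lem:product}
For all $f_1,\dots,f_n:\zo^b\to\C$ of modulus at most $1$, the mean of $\prod_jf_j(x_j)$ is within $2n\delta$ of its value for independent uniform blocks.
\end{lemma}

\begin{proof}
For $F,F':\zo^{r_i}\to\C$ of modulus at most $1$, Cauchy--Schwarz and Parseval give
\[
\big|\E[F(s)F'(s\oplus\beta_i(z))]-\E F\cdot\E F'\big|
=\Big|\sum_{S\ne\emptyset}\hat F(S)\hat{F'}(S)\,\E\chi_S(\beta_i(z))\Big|\le\delta .
\]
So the largest error $e_i$ of $H_i$ on such products satisfies $e_0=0$ and $e_{i+1}\le2e_i+\delta$. Hence $e_i\le(2^i-1)\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\xi'$ and $X'$ be the versions of $\xi$ and $X$ built from independent uniform blocks, and put $\gamma=2^{-b/10}\le(\eps/n)^2$. Fix a unit vector $w$. Round its entries toward zero to multiples of $2^{-b}$ to get $w'$, so that $\|w-w'\|\le\gamma$.

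First we compare $X$ with $X'$. The value $\ip{w'}X$ is determined by the pair of integers
\[
4^b\big(\ip{w'}{\xi},\,\|\xi\|^2\big).
\]
These have absolute value at most $4^bnb^2<M/2$, where $M=8^b$, so we may read the pair in $\Z_M^2$. The pair is a sum of one contribution from each block. Every character of it is therefore a product covered by Lemma~\ref{lem:product}. By Fourier inversion, each of its $M^2$ values has the same probability under $\xi$ and $\xi'$ up to $2n\delta$. Thus
\[
\dcdf(\ip{w'}X,\ip{w'}{X'})\le2n\delta M^2=2n2^{-b}.
\]

Next we compare $X'$ with a uniform point. Couple $\xi'$ coordinatewise with $g\sim\cN(0,1)^n$ as in Lemma~\ref{lem:psi}, and let $\theta=g/\|g\|$. We have $\|X'-\theta\|\le2\|\xi'-g\|/\|g\|$ and $\E\|g\|^{-2}=1/(n-2)$. By Cauchy--Schwarz,
\[
\E\|X'-\theta\|\le2\gamma^2\sqrt{n/(n-2)}\le4\gamma^2 .
\]
By Markov's inequality, $|\ip{w'}{X'}-\ip w\theta|\le2\gamma$ except with probability $4\gamma$.

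Finally, $|\ip wX-\ip{w'}X|\le\gamma$ always, and $\ip w\theta$ has density at most $\sqrt n$. Two applications of (D2) give
\[
\dcdf(\ip wX,\ip w\theta)\le(2\gamma\sqrt n+4\gamma)+2n2^{-b}+\gamma\sqrt n\le\eps.\qedhere
\]
\end{proof}

\begin{thebibliography}{EGLNV98}

\bibitem[AGHP92]{AGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms} 3(3), 1992.

\bibitem[BG12]{BG12} J.~Bourgain and A.~Gamburd. A spectral gap theorem in $SU(d)$. \emph{J. Eur. Math. Soc.} 14(5), 2012.

\bibitem[BS20]{BS20} Z.~Brakerski and O.~Shmueli. Scalable pseudorandom quantum states. \emph{CRYPTO}, 2020. arXiv:2004.01976.

\bibitem[CRSW13]{CRSW13} L.~E.~Celis, O.~Reingold, G.~Segev and U.~Wieder. Balls and bins: smaller hash families and faster evaluation. \emph{SIAM J. Comput.} 42(3), 2013.

\bibitem[EGLNV98]{EGLNV98} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan and B.~Veli\v{c}kovi\'c. Efficient approximation of product distributions. \emph{Random Structures \& Algorithms} 13(1), 1998.

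\bibitem[GKM18]{GKM18} P.~Gopalan, D.~M.~Kane and R.~Meka. Pseudorandomness via the discrete Fourier transform. \emph{SIAM J. Comput.} 47(6), 2018. arXiv:1506.04350.

\bibitem[INW94]{INW94} R.~Impagliazzo, N.~Nisan and A.~Wigderson. Pseudorandomness for network algorithms. \emph{STOC}, 1994.

\bibitem[Kan14]{Kan14} D.~M.~Kane. A pseudorandom generator for polynomial threshold functions of Gaussian with subpolynomial seed length. \emph{CCC}, 2014.

\bibitem[Kan15]{Kan15} D.~M.~Kane. A polylogarithmic PRG for degree 2 threshold functions in the Gaussian setting. \emph{CCC}, 2015. arXiv:1404.1103.

\bibitem[KM15]{KM15} P.~Kothari and R.~Meka. Almost optimal pseudorandom generators for spherical caps. \emph{STOC}, 2015. arXiv:1411.6299.

\bibitem[KMN11]{KMN11} D.~M.~Kane, R.~Meka and J.~Nelson. Almost optimal explicit Johnson--Lindenstrauss families. \emph{APPROX-RANDOM}, 2011.

\bibitem[KRS12]{KRS12} Z.~Karnin, Y.~Rabani and A.~Shpilka. Explicit dimension reduction and its applications. \emph{SIAM J. Comput.} 41(1), 2012.

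\bibitem[MZ13]{MZ13} R.~Meka and D.~Zuckerman. Pseudorandom generators for polynomial threshold functions. \emph{SIAM J. Comput.} 42(3), 2013.

\bibitem[Nel73]{Nel73} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12(2), 1973.

\bibitem[NN93]{NN93} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.} 22(4), 1993.

\bibitem[OSP23]{OSP23} R.~O'Donnell, R.~A.~Servedio and P.~Paredes. Explicit orthogonal and unitary designs. \emph{FOCS}, 2023. arXiv:2310.13597.

\end{thebibliography}

\appendix
\section{Deferred proof}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Identify $\zo^b$ with $\{0,\dots,2^b-1\}$, and let $\Phi$ be the standard Gaussian CDF. Put $z_x=\Phi^{-1}((x+\frac12)2^{-b})$, and let $\psi(x)$ be a multiple of $2^{-b}$ within $2^{-b}$ of $z_x$. The Gaussian tail bound gives $|z_x|\le\sqrt{2(b+1)}\le b-1$, so $|\psi|\le b$. Since $\Phi'\le1/\sqrt{2\pi}$, we have $|z_x|>2^{-b}$, so $\psi(x)\ne0$. On $[-b,b]$ the function $\Phi$ can be evaluated from its power series, and $\Phi'\ge2^{-O(b^2)}$. Hence bisection finds $\psi(x)$ in time $\poly(b)$.

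For the Fourier norm, write
\[
\psi(x)=\psi(0)+\sum_{c=0}^{2^b-2}\big(\psi(c+1)-\psi(c)\big)\,\mathbf 1[x>c].
\]
Since $z_x$ is increasing, $\sum_c|\psi(c+1)-\psi(c)|\le2(b-1)+2=2b$. The set $\{x>c\}$ is a disjoint union of at most $b$ subcubes, according to the leading bit at which $x$ and $c$ differ. The indicator of a subcube has Fourier $\ell_1$ norm $1$. Therefore $\|\hat\psi\|_1\le b+2b^2\le b^3$.

For the coupling, let $V$ be uniform on $(0,1)$, and set $g=\Phi^{-1}(V)$ and $x=\lfloor2^bV\rfloor$. For $0<x<2^b-1$, let $\omega_x$ be the increase of $\Phi^{-1}$ across $[x2^{-b},(x+1)2^{-b}]$. Then $\sum_x\omega_x\le2b$, so these values of $x$ contribute at most
\[
2^{-b}\sum_x(\omega_x+2^{-b})^2\le2^{-b}(2b+1)^2
\]
to $\E(\psi(x)-g)^2$. By Cauchy--Schwarz, the two extreme values of $x$ contribute at most $2^{(1-b)/2}\,\||g|+b\|_{L^4}^2$. The total is $O(b^22^{-b/2})$, which is at most $2^{-2b/5}$ for large $b$.
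\end{proof}

\end{document}
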